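\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\epsilon}
\newcommand{\dcc}{d_{\mathrm{cc}}}

\begin{document}

\title[Fr\'echet differentiability on Carnot groups]{Fr\'echet differentiability on infinite-dimensional Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Donne, Li and Moisala proved that Lipschitz functions on infinite-dimensional Carnot groups have points of G\^ateaux differentiability. This paper studies when they have points of Fr\'echet differentiability. For groups of step at most two we give a complete answer: this happens exactly when the abelianization has separable dual and the distance is biLipschitz equivalent to the Carnot--Carath\'eodory distance. The restriction on the step is sharp. The free group of step three over any separable infinite-dimensional Banach space, Hilbert space included, carries a Lipschitz function that is nowhere Fr\'echet differentiable.
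\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Rademacher's theorem, a Lipschitz function on $\R^n$ has a derivative at almost every point. Pansu \cite{Pansu} carried this over to Carnot groups, and Aronszajn \cite{Aronszajn} to separable Banach spaces, where the derivative must be understood in the sense of G\^ateaux. The Fr\'echet derivative, which approximates the function uniformly in all directions, is much harder to obtain. Preiss \cite{Preiss} showed that on a Banach space with separable dual every real-valued Lipschitz function is Fr\'echet differentiable on a dense set. One cannot ask for differentiability almost everywhere: already for an equivalent norm on $\ell_2$, the points of Fr\'echet differentiability may form an Aronszajn null set \cite{MM}.

Le Donne, Li and Moisala \cite{LLM} introduced a class of groups that contains both the Carnot groups and the separable Banach spaces. Their main theorem says that a Lipschitz function on such a group is G\^ateaux differentiable outside a negligible set, and hence at some point. It was extended to direct limits in \cite{MP}, and the negligible sets were studied further in \cite{EGLL}. The first problem left open in \cite{LLM} is that of Fr\'echet differentiability. We will determine the groups of step two on which Fr\'echet derivatives always exist, and show that the resulting criterion fails in step three.

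We first recall the setting.

\begin{definition}[Infinite-dimensional Carnot group]
A \emph{metric scalable group} is a topological group $G$ with a left-invariant distance $d$ inducing its topology and a continuous map $(t,g)\in\R\times G\mapsto\delta_t(g)$ such that $\delta_t$ is an automorphism for $t\ne0$, $\delta_s\delta_t=\delta_{st}$, and $d(\delta_tg,\delta_th)=|t|\,d(g,h)$. It is an \emph{infinite-dimensional Carnot group} if it is complete and has a \emph{filtration}, that is, an increasing sequence $(N_m)_m$ of subgroups with dense union, each of which is a Carnot group with dilations $\delta_t$.
\end{definition}

The finite-dimensional case is not excluded. We write $|g|:=d(e_G,g)$. The \emph{first layer} $V_1(G)$ consists of those $w\in G$ for which $t\mapsto\delta_t(w)$ is a one-parameter subgroup. The \emph{abelianization} $X:=G/\overline{[G,G]}$ is a separable Banach space \cite{EGLL}.

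\begin{definition}[Fr\'echet differentiability]
A function $f:G\to\R$ is \emph{Fr\'echet differentiable} at $x$ if there is a continuous homomorphism $Df_x:G\to\R$ with
\[
f(xh)=f(x)+Df_x(h)+o(|h|)\qquad\text{as }|h|\to0.
\]
\end{definition}

G\^ateaux differentiability asks for this only along each curve $t\mapsto\delta_t(h)$. Unlike that notion, Fr\'echet differentiability is sensitive to the relation between $d$ and the following distance.

\begin{definition}[Carnot--Carath\'eodory distance]
We let $\dcc(x,y)\in[0,\infty]$ be the infimum of the $r>0$ such that $x^{-1}y$ lies in the closure of
\[
\Big\{w_1\cdots w_k:\ k\in\mathbb N,\ w_i\in V_1(G),\ \sum_i|w_i|\le r\Big\}.
\]
\end{definition}

Clearly $d\le\dcc$, and $\dcc$ is lower semicontinuous. The two distances are biLipschitz equivalent in finite dimensions, but not in general. Our main result is the following.

\begin{theorem}\label{th:main}
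Let $G$ be an infinite-dimensional Carnot group of step at most two, with abelianization $X$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item Every Lipschitz function $f:G\to\R$ has a point of Fr\'echet differentiability.
\item The dual $X^*$ is separable, and $\dcc\le Cd$ for some constant $C$.
\end{enumerate}
Under these conditions the points of Fr\'echet differentiability of every Lipschitz function $f$ are dense, and they satisfy a mean value estimate: if $w\in V_1(G)$, if an open set $U$ contains $\{p\,\delta_t(w):0\le t\le1\}$, and if $b<f(pw)-f(p)$, then $U$ contains such a point $x$ with $Df_x(w)>b$.
\end{theorem}

No assumption is made on the size of $[G,G]$, and $G$ need not be a Banach--Lie group. For instance, the theorem applies to the $\ell_p$-sum of countably many Heisenberg groups when $1<p<\infty$.

It is natural to expect that condition (ii) suffices in every step. This is false, however good the abelianization may be.

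\begin{theorem}\label{th:three}
For every separable infinite-dimensional Banach space $X$ there are an infinite-dimensional Carnot group $G$ of step three, with abelianization $X$ and with $d=\dcc$, and a Lipschitz function $f:G\to\R$ that is nowhere Fr\'echet differentiable.
\end{theorem}

The two theorems give the exact range of Preiss's theorem in terms of the abelianization and the step.

\begin{corollary}\label{c:range}
Let $X$ be a separable Banach space and $s\ge1$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item On every infinite-dimensional Carnot group of step at most $s$, with abelianization $X$ and with $d=\dcc$, every Lipschitz function has a point of Fr\'echet differentiability.
\item Either $\dim X<\infty$, or $s\le2$ and $X^*$ is separable.
\end{enumerate}
\end{corollary}

We do not characterize the individual groups of step three or more on which Fr\'echet derivatives always exist.

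The positive part of Theorem~\ref{th:main} follows the strategy of Lindenstrauss, Preiss and Ti\v ser \cite{LPT}, which builds on \cite{Preiss} and on the variational principle of Borwein and Preiss \cite{BP}. From \cite{LPT} we take the idea of maximizing a directional derivative with penalties on difference quotients, and of controlling the penalties by a maximal inequality. Our penalties depend on the point and not on the direction. This lets the argument tolerate the fact that lines in a group depend only H\"older continuously on their direction.

In finite dimensions, Pinamonti and Speight \cite{PS} and Le Donne, Pinamonti and Speight \cite{LPS} deformed horizontal lines in groups of step two in order to construct universal differentiability sets. It is also shown in \cite{LPS} that in the Engel group a maximal directional derivative need not imply differentiability. Lemma~\ref{l:steer} is a dimension-free version of their deformations. Theorem~\ref{th:three} exploits the source of the obstruction in the Engel group, namely that $\int x_2^2\,dx_1$ increases along any curve on which $x_1$ increases.

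Section~\ref{s:curves} fixes the notation and constructs the deformed lines. In Section~\ref{s:diff} we find points of differentiability, and in Section~\ref{s:nec} we complete the proof of Theorem~\ref{th:main}. Theorem~\ref{th:three} and Corollary~\ref{c:range} are proved in Section~\ref{s:three}, with one estimate deferred to Appendix~\ref{s:app}. Section~\ref{s:ex} contains examples.

\section{Horizontal curves}\label{s:curves}

\subsection{Notation}\label{ss:notation}
Let $G$ be an infinite-dimensional Carnot group with filtration $(N_m)_m$, and put $\Gamma:=\bigcup_mN_m$. The stratifications of the $N_m$ are compatible, since $\delta$ determines them. Let $V$ be the union of the first layers of their Lie algebras, let $\pi:\Gamma\to V$ be the projection homomorphism, and set $\|v\|:=|\exp v|$. In a Carnot group $\delta_{1/n}(g^n)\to\exp\pi(g)$ as $n\to\infty$. Hence
\begin{equation}\label{e:pi}
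\|\pi(g)\|\le|g|.
\end{equation}
Taking $g=\exp v\exp w$ shows that $\|\cdot\|$ is a norm. The completion of $V$ is the abelianization $X$, and $\pi$ extends to the quotient map $G\to X$. The continuous homomorphisms $G\to\R$ are the maps $L\circ\pi$ with $L\in X^*$. The next lemma is an immediate consequence.

\begin{lemma}\label{l:criterion}
Let $f:G\to\R$, $x\in G$ and $c,C>0$. Suppose that for arbitrarily small $R>0$ there are points $y,y'$ within distance $CR$ of $x$ such that $\pi(y)=\pi(y')$ and $|f(y)-f(y')|\ge cR$. Then $f$ is not Fr\'echet differentiable at $x$.\qed
\end{lemma}

For $g\in\Gamma$ put
\[
\ell(g):=\inf\Big\{\sum_i\|v_i\|:\ g=\exp v_1\cdots\exp v_k,\ v_i\in V\Big\}.
\]
This quantity is finite, symmetric, subadditive and homogeneous, and $|g|\le\ell(g)$. We also write
\[
c(v,w):=\exp(v)\exp(w)\exp(-v)\exp(-w).
\]

\subsection{Deforming lines in step two}
From here until the end of Section~\ref{s:nec}, the group $G$ has step at most two. The subgroup $Z:=[\Gamma,\Gamma]$ is then central, and every $h\in\Gamma$ can be written as
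\begin{equation}\label{e:split}
h=\exp(\pi(h))\,z,\qquad z\in Z,\quad |z|\le2|h|.
\end{equation}

\begin{lemma}\label{l:exp}
The exponential extends to a continuous map of $X$ onto $V_1(G)$, and for $v,w\in X$ we have
\begin{align}
|c(v,w)|&\le4\sqrt{\|v\|\|w\|},\label{e:comm}\\
d(\exp v,\exp w)&\le\|v-w\|+3\sqrt{\|v\|\|v-w\|}.\label{e:holder}
\end{align}
Moreover, $\dcc(e_G,g)$ is the infimum of the $r$ such that $g$ lies in the closure of $\{h\in\Gamma:\ell(h)<r\}$.
\end{lemma}

\begin{proof}
For $v,w\in V$ and $t>0$ we have $c(v,w)=\exp[v,w]=c(tv,w/t)$. So $|c(v,w)|\le2t\|v\|+2\|w\|/t$, and optimizing in $t$ gives \eqref{e:comm}. The identity
\[
\exp(-v)\exp(w)=\exp(w-v)\,c\big(v,(v-w)/2\big)
\]
gives \eqref{e:holder}. Since $G$ is complete, $\exp$ extends to $X$, the two estimates persist, and $\exp X\subseteq V_1(G)$.

Conversely, let $p\in V_1(G)$. Then $z:=\exp(-\pi(p))\,p$ lies in $\overline Z$, so it is central and $\delta_2z=z^4$. From $\delta_2p=p^2$ we also get $\delta_2z=z^2$. Thus $\delta_2z=z^2=e_G$, and $z=e_G$. The last assertion follows from the density of $V$ in $X$.
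\end{proof}

A \emph{polygon} is a continuous curve $\alpha$ in $X$ with finitely many affine pieces. A \emph{lift} of $\alpha$ is a curve $\gamma$ in $G$ such that $\gamma(t')=\gamma(t)\exp(\alpha(t')-\alpha(t))$ whenever $\alpha$ is affine on $[t,t']$. If $\alpha$ is defined on $[t_0,t_1]$, we put $E(\alpha):=\gamma(t_0)^{-1}\gamma(t_1)$. Note that $|E(\alpha)|$ is at most the length of $\alpha$.

If $u\in X$ and $\beta$ is a polygon on $[t_0,t_1]$ with $\beta(t_0)=0$, then
\begin{equation}\label{e:end}
E\big(t\mapsto tu+\beta(t)\big)=\exp\big((t_1-t_0)u\big)\,E(\beta)\;c\Big(\int_{t_0}^{t_1}\beta,\ u\Big).
\end{equation}
To see this, we may assume that $[t_0,t_1]=[0,T]$ and, by continuity, that $u$ and $\beta$ lie in $V$. A polygon $\alpha$ in $V$ with $\alpha(0)=0$ satisfies $\log E(\alpha)=\alpha(T)+\frac12\int_0^T[\alpha,\alpha']$. For $\alpha(t)=tu+\beta(t)$, integration by parts gives
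\[
\int_0^T[\alpha,\alpha']=T[u,\beta(T)]+\int_0^T[\beta,\beta']+2\Big[\int_0^T\beta,\ u\Big],
\]
which yields \eqref{e:end}.

\begin{lemma}\label{l:steer}
Let $u\in X$ with $\|u\|\le1$, let $0<\eta\le1$, and let $h\in\Gamma$ with $\ell(h)<r$. Put $T:=8r/\eta$. There are a polygon $\beta:\R\to X$ with $\|\beta'\|\le\eta$ and a lift $\gamma$ of $t\mapsto tu+\beta(t)$ such that
\begin{enumerate}[\rm(a)]
\item $\beta(t)=0$ and $\gamma(t)=\exp(tu)$ for $|t|\ge T$;
\item $\beta(0)=\pi(h)$ and $\gamma(0)=h$;
\item $d\big(\gamma(t+s),\gamma(t)\exp(su)\big)\le4\sqrt\eta\,|s|$ for all $s,t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[-T/2,0]$, let $\beta$ be a polygon of constant speed and length less than $r$ that starts at $0$ and satisfies $E(\beta)=h$. Put $b:=-\frac4T\int_{-T/2}^0\beta$, so that $\|b\|\le2r$. On $[-T,-T/2]$, let $\beta$ run from $0$ to $b$ and back at constant speed. Set $\beta=0$ on $(-\infty,-T]$, and extend $\beta$ to an even function. Then $\|\beta'\|\le8r/T=\eta$ and
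\[
\int_{-T}^0\beta=\int_{-T}^T\beta=0,\qquad E(\beta|_{[-T,0]})=h,\qquad E(\beta|_{[-T,T]})=e_G.
\]
By \eqref{e:end}, the lift with $\gamma(-T)=\exp(-Tu)$ satisfies (a) and (b).

For (c) with $s>0$, apply \eqref{e:end} to $\beta-\beta(t)$ on $[t,t+s]$. This polygon has length at most $\eta s$, and its integral has norm at most $\eta s^2/2$. By \eqref{e:comm}, the distance in (c) is at most $(\eta+3\sqrt\eta)s$. For $s<0$, reverse time.
\end{proof}

\section{Differentiability of Lipschitz functions in step two}\label{s:diff}

In this section $X^*$ is separable and $f:G\to\R$ is $1$-Lipschitz. For $y\in G$, $v\in X$ and $t\neq0$ put
\[
q(y,v,t):=\frac{f(y\exp(tv))-f(y)}t,\qquad f'(y;v):=\lim_{t\to0}q(y,v,t).
\]
Let $M$ be the set of pairs $(y,v)$ with $\|v\|\le1$ for which this two-sided limit exists. We shall use that $|q(y,v,t)|\le\|v\|$ and that
\[
|q(y,v,t)-q(y,w,t)|\le d(\exp v,\exp w).
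\]
The aim of the section is the following result, in which $d$ need not be comparable to $\dcc$.

\begin{theorem}\label{th:cc}
Let $(x_0,u_0)\in M$ with $\|u_0\|\le1/2$, and let $0<\kappa\le1/4$. There are $x\in G$ and $L\in X^*$ such that $d(x,x_0)\le\kappa$, $L(u_0)\ge f'(x_0;u_0)-\kappa$, and
\[
f(xh)=f(x)+L(\pi(h))+o\big(\dcc(e_G,h)\big)\qquad\text{as }\dcc(e_G,h)\to0.
\]
\end{theorem}

\subsection{An extremal pair}
For $j\ge1$ set
\[
\sigma_j:=2^{-j},\qquad\theta_j:=8^{-j}/100 .
\]

\begin{lemma}\label{l:extremal}
There are $(x,u)\in M$, $L\in X^*$, $C>0$, and sequences $u_j\in X$ with $\|u_j\|\le1$, $a_j\in[-1,1]$ and $\tau_j\in(0,1]$, such that the following hold with $a:=f'(x;u)$ and
\[
P_j(y):=\sup_{0<|t|\le\tau_j}\big(|q(y,u_j,t)-a_j|-\sigma_j\big)^+\in[0,2].
\]
\begin{enumerate}[\rm(a)]
\item We have $d(x,x_0)\le\kappa$, $\|u-u_0\|\le\kappa$ and $a\ge f'(x_0;u_0)$.
\item We have $d(\exp u,\exp u_j)\le\sigma_j/5$ and $|a-a_j|\le\sigma_j/10$ for all $j$.
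\item For every $\eps>0$ there is $\eta_0>0$ such that every $(y,v)\in M$ with $\|v-u\|\le\eta_0$ satisfies
\[
f'(y;v)-a-L(v-u)\le\eps\|v-u\|+Cd(x,y)+2\sum_j\theta_j\big(P_j(y)-P_j(x)\big)^+.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A Banach space with separable dual has an equivalent norm that is Fr\'echet differentiable away from $0$; see \cite[Chapter II]{DGZ}. Let $\Theta$ be a multiple of the square of such a norm, chosen so that $\Theta(v)\ge\|v\|^2$. Then $\Theta$ is everywhere Fr\'echet differentiable and is Lipschitz on bounded sets.

We define functions $J_j:M\to(-\infty,1]$ and points $p_j=(x_j,u_j)\in M$ recursively, starting with $p_0:=(x_0,u_0)$ and
\[
J_1(y,v):=f'(y;v)-2\kappa^{-2}\big(\Theta(v-u_0)+d(y,x_0)\big).
\]
Given $J_j$, choose $p_j$ so that
\[
J_j(p_j)\ge J_j(p_{j-1})\quad\text{and}\quad J_j(p_j)\ge\sup_MJ_j-\theta_j(\sigma_j/20)^4 .
\]
Put $a_j:=f'(x_j;u_j)$, and choose $\tau_j$ so small that $P_j(x_j)=0$. Then let $J_{j+1}:=J_j-\theta_j\Delta_j$, where
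\[
\Delta_j(y,v):=\Theta(v-u_j)+\big(f'(y;v)-a_j\big)^2+d(y,x_j)+P_j(y).
\]
Since $\Delta_j(p_j)=0$, the sequence $J_j(p_j)$ is nondecreasing. Call its limit $S$, and note that $S\ge f'(x_0;u_0)$ and $\sup J_j\to S$. For $k>j$ we have
\[
J_j(p_j)\le J_k(p_k)\le J_j(p_k)-\theta_j\Delta_j(p_k),
\]
and therefore $\Delta_j(p_k)\le(\sigma_j/20)^4$. It follows that $x_k$, $u_k$ and $a_k$ converge to some $x$, $u$ and $a$, with
\[
\|u-u_j\|\le(\sigma_j/20)^2,\qquad|a-a_j|\le(\sigma_j/20)^2.
\]
With \eqref{e:holder}, this gives (b).

Each $P_j$ is lower semicontinuous, being a supremum of continuous functions. So $P_j(x)\le(\sigma_j/20)^4$, and hence $|q(x,u,t)-a|\le2\sigma_j$ for $0<|t|\le\tau_j$. This shows that $p:=(x,u)\in M$ and $f'(x;u)=a$. Using lower semicontinuity again, we get for each $j$ that
\[
J_j(p)\ge\limsup_kJ_j(p_k)\ge\lim_kJ_k(p_k)=S.
\]
Thus $J:=\inf_jJ_j$ attains its maximum $S$ at $p$. In particular $J_1(p)\ge f'(x_0;u_0)$, which gives (a).

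Collecting terms, we can write
\[
J(y,v)=\Psi\big(f'(y;v)\big)-\Xi(v)-\Lambda(y)-\sum_j\theta_jP_j(y).
\]
Here $\Lambda$ is Lipschitz, and $\Psi(b)=b-\sum_j\theta_j(b-a_j)^2$ is a quadratic polynomial with $\Psi'\ge1/2$ on $[-2,2]$. The function $\Xi$ is Fr\'echet differentiable, since it is a series of differentiable functions whose tails have small Lipschitz constants on bounded sets. Put $L:=\Xi'(u)/\Psi'(a)$. Then
\[
\Xi(v)-\Xi(u)=\Psi\big(a+L(v-u)\big)-\Psi(a)+o(\|v-u\|).
\]
The inequality $J(y,v)\le J(x,u)$ now becomes
\begin{multline*}
\Psi\big(f'(y;v)\big)-\Psi\big(a+L(v-u)\big)\\
\le o(\|v-u\|)+\Lambda(y)-\Lambda(x)+\sum_j\theta_j\big(P_j(y)-P_j(x)\big),
\end{multline*}
where the error term does not depend on $y$. For $v$ close to $u$, both arguments of $\Psi$ lie in $[-2,2]$, and (c) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cc}}
We keep the objects given by Lemma~\ref{l:extremal}. Note that $\|u\|\le3/4$.

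Fix $\eps\in(0,1)$. Take $n$ so large that $\eta:=(\sigma_n/20)^2$ satisfies
\begin{equation}\label{e:n}
\eta\le\eta_0,\qquad\|L\|\eta\le\sigma_n/10,\qquad4\sum_{j>n}\theta_j\le\eps\eta.
\end{equation}
Put $\mu:=\eps\eta\sigma_n/15$, and choose $0<\tau\le\min_{j\le n}\tau_j$ such that
\begin{equation}\label{e:tau}
|f(x\exp(tu))-f(x)-at|\le\mu|t|\qquad\text{for }|t|\le2\tau.
\end{equation}
Finally, let $r>0$ be so small that $T:=8r/\eta$ satisfies $T\le\tau$, $2CT\le\eps\eta$, and
\begin{equation}\label{e:large}
|q(y,u_j,s)-q(x,u_j,s)|\le\eps\eta\quad\text{if }j\le n,\ \tau\le|s|\le\tau_j,\ d(x,y)\le2T.
\end{equation}
The last condition can be met because $q$ is continuous and $s$ ranges over a compact set.

Let $h\in\Gamma$ with $\ell(h)<r$, and take $\beta$ and $\gamma$ from Lemma~\ref{l:steer}. The curve $\gamma$ is $1$-Lipschitz, so $|\gamma(t)|\le2T$ for $|t|\le T$. Define
\[
F(t):=f(x\gamma(t))-f(x)-at-L(\beta(t)),\qquad I:=\int_{-T}^T|F'|.
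\]
The function $F$ is Lipschitz, and we want to bound
\[
F(0)=f(xh)-f(x)-L(\pi(h)).
\]
By \eqref{e:tau}, we have $|F(t)|\le\mu|t|$ for $T\le|t|\le2\tau$. Let $F^*$ be the uncentered Hardy--Littlewood maximal function of $F'\chi_{[-T,T]}$, and recall that the set $\{F^*>\lambda\}$ has measure at most $2I/\lambda$.

We claim that if $j\le n$, $|t|\le(1-\eps\eta)T$ and $F^*(t)\le\sigma_j/5$, then
\begin{equation}\label{e:claim}
P_j(x\gamma(t))\le P_j(x)+\eps\eta.
\end{equation}
Let $0<|s|\le\tau$. If $|t+s|\le T$, then $|F(t+s)-F(t)|\le\sigma_j|s|/5$. If $t+s>T$, then $|F(T)-F(t)|\le\sigma_js/5$. In that case also $s\ge\eps\eta T$, so
\[
|F(t+s)-F(T)|\le\mu(2T+s)\le\frac{3\mu}{\eps\eta}\,s=\frac{\sigma_n}5\,s .
\]
The case $t+s<-T$ is symmetric. So in all cases $|F(t+s)-F(t)|\le2\sigma_j|s|/5$. Using Lemma~\ref{l:steer}(c) and Lemma~\ref{l:extremal}(b), we obtain
\begin{align*}
|q(x\gamma(t),u_j,s)-a_j|&\le d(\exp u_j,\exp u)+4\sqrt\eta+\frac{|F(t+s)-F(t)|}{|s|}\\
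&\qquad+\|L\|\eta+|a-a_j|\\
&\le\Big(\frac15+\frac15+\frac25+\frac1{10}+\frac1{10}\Big)\sigma_j=\sigma_j.
\end{align*}
Hence the values $0<|s|\le\tau$ contribute nothing to $P_j(x\gamma(t))$. The remaining values of $s$ are covered by \eqref{e:large}, and \eqref{e:claim} follows.

For $j\le n$, the points of $[-T,T]$ to which the claim does not apply have measure at most $2\eps\eta T+10I/\sigma_j$. Since $0\le P_j\le2$, we deduce that
\begin{equation}\label{e:intP}
\int_{-T}^T\big(P_j(x\gamma(t))-P_j(x)\big)^+dt\le6\eps\eta T+\frac{20I}{\sigma_j}.
\end{equation}

Near almost every $t$, the curve $\gamma$ is a line with direction $v=u+\beta'(t)$, and $F'(t)$ exists. For such $t$ we have $(x\gamma(t),v)\in M$ and
\[
F'(t)=f'(x\gamma(t);v)-a-L(v-u).
\]
By Lemma~\ref{l:extremal}(c) and \eqref{e:n}, for almost every $t\in[-T,T]$,
\[
F'(t)\le3\eps\eta+2\sum_{j\le n}\theta_j\big(P_j(x\gamma(t))-P_j(x)\big)^+.
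\]
The right-hand side is nonnegative. We integrate, using \eqref{e:intP} together with $\sum_j\theta_j=1/700$ and $\sum_j\theta_j/\sigma_j=1/300$, and get
\[
\int_{-T}^T(F')^+\le7\eps\eta T+\frac I4.
\]
On the other hand,
\[
I=2\int_{-T}^T(F')^+-\big(F(T)-F(-T)\big)\le15\eps\eta T+\frac I2.
\]
Therefore $I\le30\eps\eta T$, and
\[
|f(xh)-f(x)-L(\pi(h))|\le I+|F(T)|\le31\eps\eta T=248\,\eps r.
\]
By continuity and Lemma~\ref{l:exp}, the same bound holds for all $h\in G$ with $\dcc(e_G,h)<r$. Since $\eps$ was arbitrary and $r$ was any sufficiently small number, this proves the expansion in the theorem.

Applying the expansion to $h=\exp(tv)$ shows that $L(v)=f'(x;v)$ for every $v\in X$. Hence $\|L\|\le1$ and $L(u)=a$, and so $L(u_0)\ge a-\kappa\ge f'(x_0;u_0)-\kappa$.\qed

\section{Necessity of the two conditions}\label{s:nec}

\subsection{Groups with inequivalent distances}
This subsection is devoted to the following proposition.

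\begin{proposition}\label{p:nec}
If $G$ has step at most two and there is no $C$ with $\dcc\le Cd$, then some Lipschitz function on $G$ is nowhere Fr\'echet differentiable.
\end{proposition}

In the next two lemmas we assume the hypotheses of the proposition.

\begin{lemma}\label{l:far}
For all $K,r>0$ there is $z\in Z$ such that $|z|=20r$ and $d(z,g)\ge5r$ for every $g\in\Gamma$ with $\ell(g)\le K$.
\end{lemma}

\begin{proof}
Suppose not. Dilating, we find $K'$ such that every $z\in Z$ is within distance $|z|/4$ of some $g$ with $\ell(g)\le K'|z|$. By \eqref{e:split}, every $h\in\Gamma$ can then be written as $g_1h_1$ with $\ell(g_1)\le(1+2K')|h|$ and $|h_1|\le|h|/2$. Repeating this with $h_1$, and so on, we obtain $\dcc(e_G,h)\le2(1+2K')|h|$. By lower semicontinuity this holds on all of $G$, which is a contradiction.
\end{proof}

For $x,y\in\Gamma$ put
\[
\rho(x,y):=\inf\{|z|+\ell(g):\ x^{-1}y=zg,\ z\in Z,\ g\in\Gamma\}.
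\]
As $Z$ is central, $\rho$ is a distance, and $d\le\rho\le3d$ by \eqref{e:split}. Fix a dense sequence $(p_k)_k$ in $\Gamma$.

\begin{lemma}\label{l:cones}
Let $\lambda\ge1$, $0<\theta\le1$ and $r>0$, and let $f:\Gamma\to\R$ be $\lambda$-Lipschitz for $\rho$. There is a function $\tilde f$, which is $(\lambda+\theta)$-Lipschitz for $\rho$ and satisfies $f\le\tilde f\le f+r$, with the following property. For every $k$ there are $R\in[r,r/\theta]$ and $y,y'\in p_kZ$, both within $d$-distance $21R$ of $p_k$, such that $\tilde f(y')-\tilde f(y)\ge R/2$.
\end{lemma}

\begin{proof}
The set
\[
W:=\{zg:\ z\in Z,\ |z|\le4r,\ g\in\Gamma,\ \ell(g)\le r/\theta\}
\]
is symmetric. Given a finite set $A\subset\Gamma$ and $p\in\Gamma$, apply Lemma~\ref{l:far} with $K=r/\theta+\max_{a\in A}\ell(p^{-1}a)$. The resulting $z$ satisfies $a^{-1}pz\notin W$ for all $a\in A$. Indeed, $a^{-1}pz=z'g\in W$ would put $z$ within distance $4r$ of $p^{-1}ag$.

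We can therefore choose $a_1,b_1,a_2,b_2,\dots$ recursively so that $a_k,b_k\in p_kZ$ have distance $20r$ from $p_k$, and so that no two terms of the list differ by an element of $W$. Exchanging $a_k$ and $b_k$ if necessary, we assume that $f(a_k)\ge f(b_k)$. Define
\[
\tilde f(y):=\max\Big\{f(y),\ \sup_j\big(f(a_j)+r-(\lambda+\theta)\rho(y,a_j)\big)\Big\}.
\]
This function is $(\lambda+\theta)$-Lipschitz, $f\le\tilde f\le f+r$, and $\tilde f(a_k)=f(a_k)+r$.

If $\tilde f(b_k)\le f(b_k)+r/2$, take $R=r$, $y=b_k$ and $y'=a_k$. Otherwise there are $j$, $z\in Z$ and $g\in\Gamma$ with $a_j=b_kzg$ and
\[
f(a_j)-f(b_k)>(\lambda+\theta)\big(|z|+\ell(g)\big)-r/2 .
\]
The left-hand side is at most $\lambda(|z|+\ell(g))$, so $|z|+\ell(g)<r/\theta$. Since $zg\notin W$, it follows that $|z|>4r$. From $f(b_kz)\ge f(a_j)-\lambda\ell(g)$ we get $f(b_kz)-f(b_k)>|z|-r/2$. Hence
\[
\tilde f(b_kz)-\tilde f(b_k)>|z|-3r/2\ge|z|/2,
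\]
and we take $R=|z|$, $y=b_k$ and $y'=b_kz$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nec}]
Start with $f_0=0$. For $n\ge1$, obtain $f_n$ from $f_{n-1}$ by Lemma~\ref{l:cones} with $\lambda=2-2^{1-n}$, $\theta=2^{-n}$ and $r=8^{-n}$. The limit $f$ is $6$-Lipschitz for $d$, so it extends to $G$. On $\Gamma$ it satisfies $0\le f-f_n\le8^{-n}/7$.

Given $x\in G$ and $n$, choose $p_k$ within distance $8^{-n}$ of $x$. The lemma gives $R\in[8^{-n},4^{-n}]$ and points $y,y'$ within distance $22R$ of $x$ such that $\pi(y)=\pi(y')$ and $f(y')-f(y)\ge R/2-R/7$. Lemma~\ref{l:criterion} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Assume (i). By Proposition~\ref{p:nec}, we have $\dcc\le Cd$ for some $C$. Suppose that $X^*$ is not separable. By a theorem of Leach and Whitfield \cite{LW}, the separable space $X$ then has an equivalent norm $\varphi$ that is nowhere Fr\'echet differentiable. If $\varphi\circ\pi$ were Fr\'echet differentiable at $x$, then taking $h=\exp v$ would show that $\varphi$ is Fr\'echet differentiable at $\pi(x)$. This contradicts (i), so (ii) holds.

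Assume (ii), and let $f$, $p$, $w=\exp v$, $U$ and $b$ be as in the mean value estimate. We may suppose that $f$ is $1$-Lipschitz. Since $t\mapsto f(p\exp(tv))$ is Lipschitz, the segment contains a point $x_0$ with $f'(x_0;v)>b$. Apply Theorem~\ref{th:cc} with $u_0$ a small positive multiple of $v$, and with $\kappa$ small enough. We obtain $x\in U$ and $L$ with $L(v)>b$. As $\dcc\le Cd$, the function $f$ is Fr\'echet differentiable at $x$ with $Df_x=L\circ\pi$. The choice $w=e_G$ and $b=-1$ gives density, and in particular (i).\qed

\section{Nowhere differentiable functions in step three}\label{s:three}

\subsection{The free group over a Banach space}
Let $X$ be a separable infinite-dimensional Banach space. Choose finite-dimensional subspaces $W_1\subset W_2\subset\cdots$ with $\dim W_1\ge2$ and with dense union $V$. Let $N_m$ be the free Carnot group of step three with first layer $W_m$, and put $\Gamma:=\bigcup_mN_m$. Define $\ell$ as in Section~\ref{ss:notation}, using the norm of $X$, and set $d(g,h):=\ell(g^{-1}h)$.

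Let $\F_m$ be the free Carnot group of step three with generators $X_1,\dots,X_m$, equipped with its sub-Riemannian distance. Every bounded linear map $X\to\R^m$ induces a Lipschitz homomorphism $\Gamma\to\F_m$. Using maps that are injective on $W_k$, we see that $d$ is a distance and that it induces the usual topology on each $N_k$.

\begin{lemma}\label{l:group}
The completion $G$ of $(\Gamma,d)$ is an infinite-dimensional Carnot group of step three. Its abelianization is $X$, and $d=\dcc$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:conj} and scaling, we have $|ghg^{-1}|\le CR^{2/3}|h|^{1/3}$ whenever $g,h\in\Gamma$ and $|g|,|h|\le R$. Moreover,
\begin{align*}
d(gh,g'h')&\le|h^{-1}(g^{-1}g')h|+d(h,h'),\\
d(g^{-1},g'^{-1})&=|g(g'^{-1}g)g^{-1}|.
\end{align*}
So multiplication and inversion are uniformly continuous on bounded sets, and they extend to $G$. The maps $\delta_t$ extend as well. They are $|t|$-Lipschitz, and $t\mapsto\delta_tg$ is continuous for $g\in\Gamma$, so they are jointly continuous on $\R\times G$. The subgroups $N_m$ form a filtration. The last two assertions follow from $\ell(\exp v)=\|v\|$ and from the definition of $d$.
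\end{proof}

The endpoint in $\F_m$ of a horizontal curve issuing from the identity determines the iterated integrals, up to order three, of its projection $\alpha=(\alpha_1,\dots,\alpha_m)$; see \cite{Chen}. Hence there are smooth functions $x_n$ and $z_{n,i}$ on $\F_m$ whose values at that endpoint are $\int d\alpha_n$ and $\int\alpha_n^2\,d\alpha_i$.

We are going to choose functionals $\xi_1,\xi_2,\dots$ in the unit ball of $X^*$. The first $m$ of them induce a Lipschitz homomorphism $G\to\F_m$. Through this map and the natural projections, we regard a function on $\F_m$ also as a function on $G$, and on $\F_{m'}$ for $m'>m$. For a smooth function $\phi$ on $\F_m$ put
\[
D\phi:=\sum_{k=1}^m(X_k\phi)\,\xi_k:\ \F_m\to X^*.
\]
The derivative of $\phi$ along a line in $G$ with direction $v\in V$ is $D\phi(v)$. So if $\|D\phi\|\le\lambda$ everywhere, then $\phi$ is $\lambda$-Lipschitz on $G$. Note that
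\begin{equation}\label{e:Dz}
Dx_n=\xi_n,\qquad Dz_{n,i}=x_n^2\,\xi_i.
\end{equation}
We call $\phi$ \emph{tame} if $\phi$ and each of its iterated derivatives $X_{k_1}\cdots X_{k_l}\phi$ are bounded.

\subsection{Two auxiliary lemmas}
The first lemma is a standard consequence of Dvoretzky's theorem \cite{Dvoretzky}, by which every infinite-dimensional Banach space has subspaces of every finite dimension that are $2$-isomorphic to Euclidean space.

\begin{lemma}\label{l:block}
Let $Y\subset X^*$ be a finite-dimensional subspace and $B$ a finite set. There are $\xi_n\in X^*$ and $e_n\in V$, for $n\in B$, such that
\[
\sum_{n\in B}\xi_n(v)^2\le\|v\|^2\quad(v\in X),\qquad\|e_n\|\le7,\qquad\xi_n(e_n)=1,
\]
and such that $e_n$ is annihilated by $Y$ and by all $\xi_k$ with $k\in B\setminus\{n\}$.
\end{lemma}

\begin{proof}
Take a finite subset $A$ of the unit ball of $X$ such that $\max_{v\in A}|\xi'(v)|\ge\|\xi'\|/2$ for all $\xi'\in Y$. If $\xi\in A^\perp$ and $\xi'\in Y$, then $\|\xi+\xi'\|\ge\|\xi'\|/2$, and hence $\|\xi\|\le3\|\xi+\xi'\|$. By Dvoretzky's theorem there are $\xi_n\in A^\perp$ with
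\[
\tfrac12|t|\le\Big\|\sum_nt_n\xi_n\Big\|\le|t|\qquad(t\in\R^B),
\]
where $|t|$ is the Euclidean norm. The upper bound gives the first assertion. The functional $\sum_kt_k\xi_k+\xi'\mapsto t_n$ has norm at most $6$ on its domain, which is a finite-dimensional subspace of $X^*=V^*$. By Helly's theorem, it is the evaluation at some $e_n\in V$ of norm at most $7$.
\end{proof}

The second lemma gives a monotone function whose value at any sparse vector can be changed through a single unused coordinate. We write $\mathbf 1_\nu$ for the $\nu$-th coordinate vector.

\begin{lemma}\label{l:tournament}
For every $K\ge1$ there are $N$ and a smooth function $\Phi:\R^N\to\R$ such that $\partial_n\Phi\ge0$, $\sum_n\partial_n\Phi=1$, $|\Phi|\le2$ on $[-1,1]^N$, and the following holds. For every set $S$ of at most $K$ indices there is $\nu\notin S$ such that
\[
\Phi(s+\mathbf 1_\nu)-\Phi(s-\mathbf 1_\nu)\ge1/2
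\]
for all $s\in[-1,1]^N$ supported in $S$.
\end{lemma}

\begin{proof}
By a result of Erd\H os \cite{Erdos}, for large $N$ there is a tournament on $\{1,\dots,N\}$ in which every set $S$ of at most $K$ vertices is dominated by some $\nu\notin S$. This means that $\nu\to n$ for all $n\in S$. (A random tournament has this property with probability tending to one.) Put
\[
\Phi_0(s):=\max_n\ \min\Big\{s_n,\ 1+\min_{k\to n}s_k\Big\}.
\]
This function is nondecreasing in each variable, and adding a constant to all variables adds that constant to $\Phi_0$. In particular it is Lipschitz. Also $|\Phi_0|\le1$ on $[-1,1]^N$.

Let $S$, $\nu$ and $s$ be as in the statement, with $\nu$ dominating $S$. No $k$ with $k\to\nu$ belongs to $S$, so the term $n=\nu$ shows that $\Phi_0(s+\mathbf 1_\nu)\ge1$. At $s-\mathbf 1_\nu$, the terms with $n\notin S$ are nonpositive because the $n$-th coordinate is. The terms with $n\in S$ are nonpositive because $\nu\to n$. Thus $\Phi_0(s-\mathbf 1_\nu)\le0$. Any mollification $\Phi$ with $|\Phi-\Phi_0|\le1/4$ has the required properties.
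\end{proof}

\subsection{Proof of Theorem~\ref{th:three}}
The next proposition adds an oscillation near every point of a large ball, with almost no increase of the Lipschitz constant.

\begin{proposition}\label{p:step}
Suppose that $\xi_1,\dots,\xi_{m-1}$ have been chosen, and that $\phi$ is a tame function on $\F_{m-1}$ with $\|D\phi\|\le\lambda$, where $\lambda\ge6$. Let $\eps>0$. For every sufficiently small $r>0$ there are $\xi_m,\dots,\xi_{m+N}$ in the unit ball of $X^*$ and a tame function $\tilde\phi$ on $\F_{m+N}$ such that
\begin{enumerate}[\rm(a)]
\item $|\tilde\phi-\phi|\le2r$ and $\|D\tilde\phi\|\le\lambda+\eps$;
\item for every $g\in G$ with $|g|\le1/\eps$ there are $g^\pm\in G$ with $d(g,g^\pm)\le84r$, $\pi(g^+)=\pi(g^-)$ and $\tilde\phi(g^-)-\tilde\phi(g^+)\ge r/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $u_i:=X_i\phi$ for $i<m$ and $u_m:=1$, and let $U:=\sup|(u_1,\dots,u_m)|$. Given $r$, take $N$ and $\Phi$ from Lemma~\ref{l:tournament} with
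\[
K\ge(\eps r)^{-2}+mU(\eps r)^{-3},
\]
and index the variables of $\Phi$ by $B:=\{m+1,\dots,m+N\}$. Choose $\xi_n$ and $e_n$ for $n\in\{m\}\cup B$ by Lemma~\ref{l:block}, with $Y$ the span of $\xi_1,\dots,\xi_{m-1}$.

Fix a smooth odd function $\sigma$ such that $0\le\sigma'\le1$, $\sigma=0$ on $[-1,1]$, and $\sigma=1$ on $[3,\infty)$. Fix a smooth function $\chi:\R\times\R^m\to[0,1]$ that is supported in the unit ball and equals $1$ on the ball of radius $1/2$. Let $R\ge10$ be a constant to be chosen. For $n\in B$ define
\begin{gather*}
z_n:=(z_{n,1},\dots,z_{n,m}),\qquad\zeta_n:=\sum_{i\le m}u_iz_{n,i},\qquad w_n:=\sqrt{r^4+x_n^4},\\
t_n:=\frac{\zeta_n}{rw_n},\qquad\chi_n:=\chi\Big(\frac{x_n}{Rr},\frac{z_n}{(Rr)^3}\Big),\qquad s_n:=\chi_n\,\sigma(t_n).
\end{gather*}
With $s:=(s_n)_{n\in B}$, set
\[
\tilde\phi:=\phi-r\,\Phi(s).
\]
Then $|\tilde\phi-\phi|\le2r$. By \eqref{e:Dz}, every iterated derivative of $s_n$ is a smooth function of $(x_n,z_n)$ and of finitely many derivatives of $\phi$. It vanishes when $(x_n,z_n)$ lies outside a compact set. Hence $\tilde\phi$ is tame.

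We now estimate $D\tilde\phi$. By \eqref{e:Dz},
\[
D\zeta_n=x_n^2(D\phi+\xi_m)+\sum_{i<m}z_{n,i}Du_i .
\]
Therefore
\[
r\,Ds_n=A_n(D\phi+\xi_m-b_n\xi_n)+E_n,
\]
where
\begin{gather*}
A_n:=\chi_n\sigma'(t_n)\frac{x_n^2}{w_n}\in[0,1],\qquad b_n:=\frac{2rx_nt_n}{w_n},\\
E_n:=r\sigma(t_n)D\chi_n+\frac{\chi_n\sigma'(t_n)}{w_n}\sum_{i<m}z_{n,i}Du_i .
\end{gather*}
If $A_n\ne0$, then $|t_n|\le3$, and so $|b_n|\le3\sqrt2<5$.

On the support of $\chi_n$ we have $|x_n|\le Rr$ and $|z_n|\le(Rr)^3$. Using \eqref{e:Dz} and $w_n\ge r^2$, we obtain
\[
\|E_n\|\le C(R^{-1}+R^3r),
\]
where $C$ depends only on $m$, $\chi$ and $\phi$. In particular, it does not depend on $N$, $r$, $R$ or the new functionals. Fix $R$ with $C/R\le\eps/2$. Then $\|E_n\|\le\eps$ for all sufficiently small $r$. Since $\sum_n\partial_n\Phi=1$, we have
\[
D\tilde\phi=\sum_{n\in B}\partial_n\Phi(s)\Big[(1-A_n)D\phi-A_n(\xi_m-b_n\xi_n)-E_n\Big].
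\]
This is a convex combination of functionals of norm at most $(1-A_n)\lambda+6A_n+\eps\le\lambda+\eps$, and (a) is proved.

We turn to (b). Suppose first that $g\in\Gamma$ is the endpoint of the lift of a polygon $\alpha:[0,1]\to V$ with $\alpha(0)=0$. Then $x_n(g)=\xi_n(\alpha(1))$ and $z_{n,i}(g)=\int_0^1\xi_n(\alpha)^2\xi_i(\alpha')$. By the first assertion of Lemma~\ref{l:block},
\[
\sum_{n\in B}x_n(g)^2\le|g|^2,\qquad\sum_{n\in B}|z_n(g)|\le m|g|^3.
\]
By continuity these bounds hold for all $g\in G$. So if $|g|\le1/\eps$, the set
\[
S:=\{n\in B:\ |x_n(g)|>r\ \text{ or }\ |z_n(g)|>r^3/U\}
\]
has at most $K$ elements. For $n\notin S$ we have $|\zeta_n(g)|\le r^3$, so that $|t_n(g)|\le1$ and $s_n(g)=0$. Let $\nu\notin S$ be given by Lemma~\ref{l:tournament}, and put
\[
g^\pm:=g\,c(3re_\nu,\pm3re_m).
\]
Then $d(g,g^\pm)\le84r$ and $\pi(g^\pm)=\pi(g)$.

In $\F_{m+N}$, one passes from $g$ to $g^\pm$ along the lift of a square in the directions $X_\nu$ and $X_m$. This does not change $\phi$, the $u_i$ or the $x_n$. Among the $z_{n,i}$ with $n\in B$ and $i\le m$, only $z_{\nu,m}$ changes. The change is $\pm\omega$, where
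\[
\omega=3r\big((x_\nu(g)+3r)^2-x_\nu(g)^2\big)\in[9r^3,45r^3].
\]
Since $u_m=1$, it follows that $\pm\zeta_\nu(g^\pm)\ge8r^3$, and so $\pm t_\nu(g^\pm)\ge3$. Also $|x_\nu(g^\pm)|\le r$ and $|z_\nu(g^\pm)|\le46r^3$, so $\chi_\nu(g^\pm)=1$. We conclude that $s(g^\pm)=s(g)\pm\mathbf 1_\nu$, and (b) follows from Lemma~\ref{l:tournament}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
Let $G$ be the group of Lemma~\ref{l:group}. Start with any $\xi_1$ in the unit ball of $X^*$, with $\phi_0=0$, and with $r_0=1$. For $j\ge1$, obtain $\phi_j$ from $\phi_{j-1}$ by Proposition~\ref{p:step}, with $\lambda=7-2^{1-j}$, $\eps=2^{-j}$ and $r=r_j\le r_{j-1}/20$. The functions $\phi_j$ converge uniformly on $G$ to a $7$-Lipschitz function $f$, and $|f-\phi_j|\le2r_j/19$.

Let $g\in G$. For all $j$ with $2^j\ge|g|$, the points $g^\pm$ given at stage $j$ satisfy
\[
f(g^-)-f(g^+)\ge\frac{r_j}2-\frac{4r_j}{19}\ge\frac{r_j}4.
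\]
By Lemma~\ref{l:criterion}, $f$ is not Fr\'echet differentiable at $g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:range}]
If $\dim X<\infty$, then any filtration is eventually constant. Since locally compact subgroups are closed, the group is then a finite-dimensional Carnot group. By Pansu's theorem \cite{Pansu}, Lipschitz functions on it are Fr\'echet differentiable almost everywhere. If $s\le2$ and $X^*$ is separable, Theorem~\ref{th:main} applies.

In the remaining cases (i) fails. If $X^*$ is not separable, apply Theorem~\ref{th:main} to $G=X$. If $s\ge3$ and $\dim X=\infty$, apply Theorem~\ref{th:three}.
\end{proof}

\section{Examples}\label{s:ex}

We begin with the $\ell_p$-sums, which are shown in \cite[Section 5]{LLM} to be infinite-dimensional Carnot groups. Recall that $\ell_p((G_n)_n)$ consists of the sequences $(g_n)_n$ with $g_n\in G_n$ for which $|(g_n)_n|:=(\sum_n|g_n|^p)^{1/p}$ is finite.

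\begin{proposition}
Let $(G_n)_n$ be a sequence of nontrivial finite-dimensional Carnot groups of step at most two, with their Carnot--Carath\'eodory distances, and let $1\le p<\infty$. Every Lipschitz function on $\ell_p((G_n)_n)$ has a point of Fr\'echet differentiability if and only if $p>1$.
\end{proposition}

\begin{proof}
Let $g=(g_n)_n$ be finitely supported and $\eps>0$. In each factor, join the identity to $g_n$ by the lift of a polygon on $[0,1]$ of constant speed at most $(1+\eps)|g_n|$. Running these curves simultaneously shows that $\ell(g)\le(1+\eps)|g|$. By lower semicontinuity, $\dcc=d$. The abelianization is the $\ell_p$-sum of the first layers, and its dual is separable exactly when $p>1$. Now apply Theorem~\ref{th:main}.
\end{proof}

The condition on the distance can fail even for a Lie group modelled on Hilbert space. Let $G:=\ell_2\times\ell_2\times\ell_2$ with the product
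\[
(a,b,c)(a',b',c'):=\big(a+a',\ b+b',\ c+c'+\tfrac12(ab'-a'b)\big),
\]
where sequences are multiplied termwise. Equip it with the dilations $\delta_t(a,b,c):=(ta,tb,t^2c)$ and with
\[
|(a,b,c)|:=\max\{\|(a,b)\|_2,\ \|c\|_2^{1/2}\}.
\]
This is an infinite-dimensional Carnot group of step two, filtrated by the finite products of Heisenberg groups, and its abelianization is a Hilbert space.

\begin{proposition}
Some Lipschitz function on this group is nowhere Fr\'echet differentiable.
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality, a product $w_1\cdots w_k$ of elements of $V_1(G)$ with $\sum_i|w_i|\le r$ satisfies $\|c\|_1\le r^2$. This condition is closed in $G$. Hence $\dcc(e_G,(0,0,c))=\infty$ for $c\in\ell_2\setminus\ell_1$, and Proposition~\ref{p:nec} applies.
\end{proof}

\appendix
\section{A dimension-free commutator estimate}\label{s:app}

\begin{lemma}\label{l:conj}
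There is an absolute constant $C$ with the following property. If a Carnot group of step at most three is metrized as a metric scalable group, then $|ghg^{-1}|\le C|h|^{1/3}$ whenever $|g|,|h|\le1$.
\end{lemma}

\begin{proof}
For $A$ in the $k$-th layer write $\langle A\rangle:=|\exp A|$, so that $\langle tA\rangle=|t|^{1/k}\langle A\rangle$. Each $g$ factors uniquely as $\exp A_1\exp A_2\exp A_3$ with $A_k$ in the $k$-th layer. By \eqref{e:pi}, we have $\langle A_1\rangle\le|g|$. The element $g':=\exp A_2\exp A_3$ therefore satisfies $|g'|\le2|g|$. Since $g'\,\delta_{-1}(g')=\exp(2A_2)$, we get $\langle A_2\rangle\le3|g|$, and then $\langle A_3\rangle\le5|g|$.

Let $A$ and $B$ lie in the layers $k$ and $l$, where $k+l\le3$. The group commutator of $\exp A$ and $\exp B$ has $\exp[A,B]$ as its factor in the layer $k+l$. So $\langle[A,B]\rangle\le10(\langle A\rangle+\langle B\rangle)$. Replacing $(A,B)$ by $(tA,B/t)$ and optimizing in $t$ gives
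\begin{equation}\label{e:bracket}
\langle[A,B]\rangle^{k+l}\le20^3\langle A\rangle^k\langle B\rangle^l.
\end{equation}

Now factor $g$ as above, and write $h=\exp B_1\exp B_2\exp B_3$. By the Baker--Campbell--Hausdorff formula,
\[
ghg^{-1}=\exp B_1\exp C_2\exp C_3,
\]
where $C_k$ is a universal linear combination of $B_k$ and of iterated brackets of the $A_i$ and $B_i$ of total degree $k$. Each of these terms contains some $B_i$, because the product is trivial when $h$ is. By \eqref{e:bracket}, each term $P$ satisfies $\langle P\rangle^k\le C|h|$. The second and third layers are abelian, so $\langle\cdot\rangle$ is subadditive on them, and the lemma follows.
\end{proof}

\end{document}
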